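# Exact model checking of quantitative Strategy Logic with discounting and real-valued quantifiers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Model checking the quantitative strategy logic SL[F] is known to be (k+1)-EXPTIME-complete at quantifier depth k. The known proof needs each formula to take only finitely many values. We prove the same bound for a larger logic, with discounted temporal operators and quantification over [0,1]-valued propositions. Formulas of this logic take infinitely many values, and their suprema need not be attained. Nevertheless, the value of every sentence is rational and can be computed exactly. We also determine which semilinear connectives can be applied freely in this logic without losing decidability.

## 1. Previous results and what is new

Bouyer, Kupferman, Markey, Maubert, Murano and Perelli [1] proved that model checking SL[F] is decidable, and (k+1)-EXPTIME-complete at nesting depth k. They proved the same for quantitative CTL* with Boolean propositional quantifiers. They left quantification over [0,1]-valued propositions for future work.

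The closest results for logics with infinitely many values concern discounting.

- Almagor, Boker and Kupferman [2] decide whether the infimum of a discounted LTL formula over the paths of a structure is at least a given threshold. They show that adding averaging makes validity undecidable. Nakagawa and Hasuo [3] approximate optimal values.
- Mittelmann, Murano and Perrussel [4] state that the threshold problem is decidable for discounted Strategy Logic with Boolean atoms and the connectives ¬ and ∨. Their semantics takes a maximum over strategies, which need not exist. We do not use their result.
- Graepler, Monmege and Talbot [5] study discounted HyperLTL. They decide the threshold problem under the promise that the value differs from the threshold. Without the promise, they decide it for fragments.

There are two obstacles to exact answers. First, the set of words on which $\mathsf{G}\,\mathsf F_{1/2}\,p$ is positive is not ω-regular [2]. Second, thresholds do not commute with quantifiers. If $p$ can be delayed arbitrarily, then $\mathsf E(\mathsf Fp\wedge\neg\mathsf F_{1/2}p)$ has value 1, although no path attains 1.

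This paper proves the following.

1. The main theorem of [1] extends, with the same complexity, to a logic that combines quality operators, discounting, and arbitrarily nested strategy, Boolean and real quantifiers (Theorem 1(b)). One exponential is saved when all agents are bound (Theorem 1(c)).
2. The exact value is rational and computable (Theorem 1(a)). To my knowledge this is new even for discounted LTL. It also removes both the promise and the fragment restrictions of [5] (Corollary 7).
3. Our restriction on connectives is the best possible among semilinear connectives (Theorem 2). In particular, this gives a decidability dichotomy for the real quantifiers proposed in [1].

Several ingredients are borrowed. Pulling thresholds back through a formula comes from [2]. Our markings adapt the alternating-colour technique for prompt LTL [6]. The automata construction follows the pattern of [1,7]. Counting quantifier blocks rather than single quantifiers is standard, and Theorem 1(c) has a Boolean analogue for nested-goal formulas in [8]. The main new step is Lemma 3, used together with the pumping argument of Lemma 6.

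## 2. The logic and the theorems

### Games and formulas

A game has finite nonempty sets $V$, $\mathrm{Agt}$ and $\mathrm{Act}$ of vertices, agents and actions. It has an initial vertex and a transition table $V\times \mathrm{Act}^{\mathrm{Agt}}\to V$. Each atomic proposition has a rational weight in $[0,1]$ at each vertex. Let $T$ be the tree of histories from the initial vertex. We write a branch of $T$ as a sequence of nodes $\pi_0\pi_1\cdots$.

There are *strategy*, *Boolean* and *real* variables, with domains $\mathrm{Act}$, $\{0,1\}$ and $[0,1]$ respectively. An assignment $\chi$ maps each variable to a function from $T$ to its domain. State formulas and path formulas are given by

$$\varphi::=p\mid z\mid \exists \bar z\,\varphi\mid (a,x)\varphi\mid \mathsf E\psi\mid f(\varphi,\dots,\varphi),$$

$$\psi::=\varphi\mid \mathsf X\psi\mid \psi\,\mathsf U\,\psi\mid \psi\,\mathsf U_d\,\psi\mid f(\psi,\dots,\psi).$$

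Here $p$ is an atomic proposition, $z$ is a Boolean or real variable, and $\bar z$ is a tuple of variables of any kinds. The binding $(a,x)$ pairs an agent with a strategy variable. A connective $f$ is a function $[0,1]^m\to[0,1]$.

A *discount* $d:\mathbb N\to(0,1]\cap\mathbb Q$ is computable, nonincreasing and tends to 0. It is *geometric* if $d(j)=\lambda^j$ for a rational $\lambda$ written in binary.

In a *sentence*, every variable occurrence, including those in bindings, is in the scope of a quantifier for it. We rename variables so that each is quantified once. "Subformula" always means an occurrence.

At an occurrence of $\mathsf E$, agent $a$ is *bound to* $x$ if the innermost enclosing binding of $a$ is $(a,x)$. An *outcome* from a node $h$ is a branch through $h$ in which every step from $h$ onwards is produced by a joint action where each bound agent follows its variable.

Values $[\![\theta]\!]$ are defined in *contexts* $(\chi,\pi,i)$.

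- Atoms and variables are read at $\pi_i$, and connectives act pointwise.
- Bindings affect only the definition of outcomes.
- $\exists\bar z$ takes the supremum over all reassignments of $\bar z$.
- $\mathsf E$ takes the supremum over outcomes from $\pi_i$.
- $\mathsf X$ increases $i$ by one.

If the two arguments of $\mathsf U_d$ have values $a_l$ and $b_l$ at position $l$, its value at position $i$ is

$$\sup_{j\ge0}M_j,\qquad M_j=\min\big(\{d(j)\,b_{i+j}\}\cup\{d(l)\,a_{i+l}:l<j\}\big).\tag{1}$$

The operator $\mathsf U$ is defined in the same way with $d\equiv1$.

We write $\neg,\wedge,\vee$ for $1-x,\min,\max$, and derive $\forall,\mathsf A,\mathsf F,\mathsf G$ as usual. The formula $\mathsf F_\lambda\psi$ is $1\,\mathsf U_d\,\psi$ with $d(j)=\lambda^j$. Sentences are evaluated at the root.

A subformula $\exists\bar z\,\eta$ is a *block*. The *depth* of a formula is the largest number of nested blocks in it. This is at most the nesting depth used in [1].

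### Admissible formulas

A function on $[0,1]^m$ is *semilinear* if the cube can be partitioned into finitely many cells on each of which the function is affine with rational coefficients. Cells are defined by rational linear equations and strict inequalities.

A *PL function* is a continuous semilinear function. By [9], a PL function is a maximum of minima of the affine functions it uses on full-dimensional cells. PL connectives are written in formulas as such terms.

A formula is *discrete* if it contains no $\mathsf U_d$ and no real variable as an atom. A formula is *admissible* if each subformula $f(\theta_1,\dots,\theta_m)$ satisfies one of the following:

1. All $\theta_i$ are discrete. Then $f$ is arbitrary.
2. $f$ is min or max.
3. $f$ is PL and exactly one $\theta_i$ is not discrete.

All formulas of SL[F] and BQCTL*[F] from [1] are discrete, hence admissible. A new example is

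$$\exists x\,(a,x)\,\mathsf{AG}\big(\tfrac23\,\mathit{quality}+\tfrac13(\neg\mathit{req}\vee \mathsf F_{0.9}\,\mathit{grant})\big).$$

As in [1], the values of a discrete formula $\theta$ lie in a finite set $W_\theta$ of size at most $(|V|+2)^{|\theta|}$. To obtain it, start from the weights and $\{0,1\}$, take images at connectives and unions at $\mathsf U$, and keep the set unchanged at other operators.

Any algorithm needs an effectiveness assumption on connectives. We assume that they map rationals to rationals computably. For the complexity bounds, we assume that the sets $W_\theta$, and the tables of the connectives on them, can be computed in exponential time. This holds for PL functions together with any fixed finite set of rational piecewise polynomial functions, such as product and comparison.

### Results

**Theorem 1.** Consider a game and an admissible sentence $\varphi$.

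**(a)** The value $[\![\varphi]\!]$ is rational and can be computed exactly.

**(b)** Fix $k\ge1$. For sentences of depth at most $k$ with geometric discounts, deciding whether $[\![\varphi]\!]$ is less than, equal to, or greater than a given rational $t$ is (k+1)-EXPTIME-complete.

**(c)** If moreover all agents are bound at every occurrence of $\mathsf E$, the problem in (b) is in k-EXPTIME.

We claim no complexity bound in (a) and no matching lower bound in (c).

Call a function *separable* if it is built by min and max from unary PL functions of its arguments.

**Theorem 2.** Let $f:[0,1]^m\to[0,1]$ be semilinear, and extend the admissible formulas by allowing $f$ on arbitrary arguments. If $f$ is separable, Theorem 1(a) still holds. Otherwise it is undecidable whether $[\![\varphi]\!]=1$, already in each of these fragments:

- **(D)** only strategy quantifiers and the single discount $2^{-j}$;
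- **(R)** only real quantifiers and no discounting.

Sections 3–7 prove Theorem 1. We define a finite-valued semantics that depends on a marking of the tree. We show that it compares $\varphi$ with $t$ correctly whenever the gaps between marks are large enough and bounded. We then use tree automata to find out what happens for such markings.

## 3. A finite-valued semantics

Fix a game, an admissible sentence $\varphi$ and a number $t\in[0,1]$. Except in the complexity estimates, **$t$ may be irrational**.

Let $n$ be the input size. We write $E_j$ for any bound of the form $\exp_j(\mathrm{poly}(n))$, where $\exp_0(x)=x$ and $\exp_{j+1}(x)=2^{\exp_j(x)}$.

### Grids

We give each non-discrete subformula $\theta$ a finite *grid* $S_\theta$ with $\{0,1\}\subseteq S_\theta\subseteq[0,1]$. If $\varphi$ is not discrete, put $t$ in $S_\varphi$. Then work from the top down.

- If $\theta$ is a min, max, $\mathsf X$, $\mathsf U$, $\mathsf E$, block or binding, put $S_\theta$ into the grid of each non-discrete argument.
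- If $\theta$ is a $\mathsf U_d$, put all numbers $s/d(j)\le1$, for $s\in S_\theta$ and $j\ge0$, into the grid of each non-discrete argument. There are finitely many because $d\to0$. If $d(j)=\lambda^j$, first close $S_\theta$ itself under $s\mapsto s/\lambda$ within $[0,1]$.
- Otherwise $\theta=f(\bar\theta,\eta)$, where $f$ is PL and only $\eta$ is non-discrete. Put into $S_\eta$ every solution $x\in[0,1]$ of $L(\bar u,x)=s$. Here $s\in S_\theta$, the tuple $\bar u$ ranges over the product of the sets $W$ of $\bar\theta$, and $L$ ranges over the affine terms of $f$ with nonzero coefficient of $x$.

Finally, give all occurrences of a real variable $r$ the union $S_r$ of their grids. If there are no occurrences, let $S_r=\{0,1\}$.

Let $\rho_\theta$ fix the points of $S_\theta$ and send each open interval between consecutive grid points to its midpoint. Let $C_\theta$ be its range. Define $\rho_r$ and $C_r$ in the same way from $S_r$. The map $\rho_\theta$ is monotone, and

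$$\operatorname{sign}(\rho_\theta(x)-s)=\operatorname{sign}(x-s)\qquad(s\in S_\theta).\tag{2}$$

These signs determine $\rho_\theta(x)$. For discrete $\theta$, let $C_\theta=W_\theta$ and let $\rho_\theta$ be the identity.

**Size of the grids.** Suppose that $t$ is rational and the discounts are geometric. A positive number of bit length $B$ is at least $2^{-B}$, and $\lambda\le1-2^{-n}$. Closing under division by $\lambda$ therefore creates at most $B2^n$ points from it, each of bit length $B2^{O(n)}$.

A PL step creates $E_1$ points from each point. Their bit length is $\mathrm{poly}(n)(B+K)$, where $K=E_1$ bounds the bit lengths in the sets $W$.

There are at most $n$ levels. Hence all bit lengths are $E_1$. Consequently all grids have size $E_1$ and can be computed in time $E_1$.

### Markings

An *$(m,N)$-marking* is a set $c\subseteq T$ that contains the root and meets every branch infinitely often, with consecutive marks on a branch at distance between $m$ and $N$. We allow $N=\infty$.

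The *horizon* $H_c(\pi,i)$ is the finite set of $j\ge0$ such that at most one of $\pi_{i+1},\dots,\pi_{i+j}$ is marked. For an $(m,N)$-marking,

$$\{0,\dots,m\}\subseteq H_c(\pi,i)\subseteq\{j:j<2N\}.\tag{3}$$

The *rounded value* $\theta^c\in C_\theta$ is defined by the same induction as $[\![\theta]\!]$, with three changes:

1. Each real variable $r$ has domain $C_r$.
2. For $\mathsf U_d$, the supremum in (1) is restricted to $j\in H_c(\pi,i)$.
3. The result at each subformula $\theta$ is rounded by $\rho_\theta$.

All suprema in this semantics are attained. For discrete $\theta$ we have $\theta^c=[\![\theta]\!]$.

## 4. Sparse bounded markings give exact comparisons

Choose $J\ge1$ such that, for every discounted subformula $\theta$ with discount $d$, the number $d(J)$ is less than every positive element of $S_\theta$. Choose $\delta_0>0$ smaller than half of every gap of every grid $S_r$.

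For $0<\delta\le\delta_0$, define a map $[0,1]\to C_r$ as follows. Send $x$ to $s$ if $s\in S_r$ and $|x-s|\le\delta$. If there is no such $s$, send $x$ to $\rho_r(x)$. This map is **surjective**, since it fixes $C_r$. Applying it to all values of all real variables turns an assignment $\chi$ into an assignment $\chi^\delta$. Put

$$\theta^{c,\delta}(\chi,\pi,i)=\theta^c(\chi^\delta,\pi,i).$$

Let $g$ be a real function on a set $\Omega$, and let $P_{c,\delta}$ be a family of predicates on $\Omega$. We say that $P$ *detects* $g$ if both of the following hold.

- **(S)** For every finite $N$ and every $\delta$, there is $\varepsilon>0$ such that $P_{c,\delta}(\omega)$ implies $g(\omega)\ge\varepsilon$, for all $(J,N)$-markings $c$ and all $\omega$.
- **(C)** For every $\varepsilon>0$, there is $m\ge J$ such that $g(\omega)\ge\varepsilon$ implies $P_{c,\delta}(\omega)$, for all $(m,\infty)$-markings $c$, all $\delta\le\min(\delta_0,1/m)$ and all $\omega$.

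Both bounds are uniform in $\omega$. This gives three rules.

**(R1)** If $g$ has finite range, the predicate $g>0$ detects $g$.

**(R2)** Finite disjunctions and conjunctions detect the corresponding maxima and minima. Moreover, let $R(\omega)$ be nonempty sets that do not depend on $c$ or $\delta$. If $P$ detects a bounded function $g$, then

- "$P$ holds somewhere in $R(\omega)$" detects $\sup_{R(\omega)}g$;
- "$P$ holds everywhere in $R(\omega)$" detects $\inf_{R(\omega)}g$.

For (C) in the case of a supremum, note that $\sup g\ge\varepsilon$ gives a point with $g\ge\varepsilon/2$. The other implications are immediate.

**(R3)** Let $g$ take values in $[0,1]$, and let $u,u'$ be continuous functions on $[0,1]$ with $\{u>0\}=\{u'>0\}$. Then $P$ detects $u\circ g$ if and only if it detects $u'\circ g$. Indeed, $u'$ has a positive lower bound on each compact set $\{u\ge\varepsilon\}$, and symmetrically.

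**Lemma 3.** Let $\theta$ be a subformula, let $e\in\{1,-1\}$, and let $s\in\mathbb R$. If $\theta$ is not discrete, assume that $s\in S_\theta$ or $s\notin[0,1]$. Then the predicate $e(\theta^{c,\delta}-s)>0$ detects $e([\![\theta]\!]-s)$.

*Proof.* The case $s\notin[0,1]$ is immediate, and (R1) covers discrete formulas. For the other cases we use induction on $\theta$. By (2), we may ignore the final rounding at $\theta$.

*Real variable.* If its value is $x$, the predicate is equivalent to $e(x-s)>\delta$, by the choice of $\delta_0$. So (S) holds with $\varepsilon=\delta$, and (C) holds when $1/m<\varepsilon$.

*Min, max, $\mathsf X$, $\mathsf U$, $\mathsf E$, bindings and blocks.* The true value is formed from the values of the arguments by suprema and infima. The rounded value is formed from their rounded values by the same operations, over the same index sets. For blocks this uses the surjectivity above. For $\mathsf E$ it uses the fact that $\chi$ and $\chi^\delta$ have the same outcomes.

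The rounded extrema are attained, so comparing them with $s$ gives the corresponding existential and universal statements. Now apply (R2).

*PL connective $\theta=f(\bar\theta,\eta)$.* The discrete arguments have the same tuple of values $\bar u$ in both semantics. There are finitely many such tuples, so we may fix one.

Put $u(x)=e(f(\bar u,x)-s)$. At a boundary point $x\in(0,1)$ of $\{u>0\}$, some affine term of $f$ with nonzero slope in $x$ takes the value $s$. Thus $x\in S_\eta$. It follows that

$$\{u>0\}=[0,1]\cap\bigcup_l(\alpha_l,\beta_l)$$

for finitely many $\alpha_l,\beta_l\in S_\eta\cup\{-1,2\}$. If this set is empty, the claim is trivial. Otherwise put $u'(x)=\max_l\min(x-\alpha_l,\beta_l-x)$. By induction and (R2), the predicate $u(\eta^{c,\delta})>0$ detects $u'([\![\eta]\!])$. By (R3), it detects $u([\![\eta]\!])$.

*Discounted until.* Let $M_j^{c,\delta}$ be the term $M_j$ of (1), computed from the rounded arguments. We have

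$$e(d(l)x-s)=d(l)\,e\big(x-s/d(l)\big).$$

The induction hypothesis applies to both arguments at the threshold $s/d(l)$. Hence, for each fixed $j$,

$$e(M_j^{c,\delta}-s)>0\quad\text{detects}\quad e(M_j-s).\tag{4}$$

Suppose that $s>0$. In both semantics, the terms with $j\ge J$ are at most $d(J)<s$. By (3), every $j<J$ is in the horizon. Our predicate is therefore equivalent to

$$e\big(\max(d(J),M_0^{c,\delta},\dots,M_{J-1}^{c,\delta})-s\big)>0.$$

By (4), (R1) and (R2), it detects $e(\max(d(J),[\![\theta]\!])-s)$. By (R3), it detects $e([\![\theta]\!]-s)$.

Suppose that $s=0$ and $e=-1$. The predicate is always false and the function is never positive, so the claim holds.

Finally, suppose that $s=0$ and $e=1$. The predicate says that $M_j^{c,\delta}>0$ for some $j$ in the horizon.

- For (S), such a $j$ is less than $2N$ by (3). Take the least of the bounds given by (4) for these finitely many $j$.
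- For (C), if $[\![\theta]\!]\ge\varepsilon$, then $M_j\ge\varepsilon/2$ for some $j$. This forces $d(j)\ge\varepsilon/2$, so $j$ lies in a finite set that depends only on $\varepsilon$. Choose $m$ larger than all these $j$, and large enough for (4) with margin $\varepsilon/2$ for each of them. Then the witness $j$ is in the horizon and $M_j^{c,\delta}>0$. ∎

**Corollary 4.** For a sentence $\theta$ with grids as above, there is $m_0$ such that

$$\theta^c=\rho_\theta([\![\theta]\!])$$

for every $(m_0,N)$-marking $c$ with $N$ finite.

*Proof.* This is clear if $\theta$ is discrete. Otherwise, note that $\theta^{c,\delta}=\theta^c$, since $\theta$ is a sentence. Consider the finitely many pairs $s\in S_\theta$ and $e=\pm1$.

If $e([\![\theta]\!]-s)>0$, then (C) gives $e(\theta^c-s)>0$ once $m_0$ is large enough. If $e([\![\theta]\!]-s)\le0$, then (S) gives $e(\theta^c-s)\le0$ whenever $m_0\ge J$. So $\theta^c$ and $[\![\theta]\!]$ compare in the same way with every grid point. ∎

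## 5. Automata for the rounded semantics

We use alternating and nondeterministic parity tree automata (APT and NPT). A branch is accepting if the largest priority seen infinitely often is even. We use these standard facts.

- APTs are closed under union, intersection and complement with linear growth.
- An APT with $m$ states has an equivalent NPT with $2^{\mathrm{poly}(m)}$ states and $\mathrm{poly}(m)$ priorities [10].
- NPTs are closed under projection without adding states.
- Emptiness of an NPT of size $K$ with $p$ priorities is a parity game, solvable in time $K^{O(p)}$ [11].

A *legal tree* is an unfolding of the game from some vertex, with infinitely many marks on every branch. Each node is labelled by its vertex, its mark bit, and values of the variables in their finite domains.

All operators look only into the future. So the rounded value of a state formula at a node depends only on the legal subtree at that node. Our automata need only be correct on legal trees.

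**Lemma 5.** For each state subformula $\theta$ and each $I\subseteq C_\theta$, one can construct an APT testing whether $\theta^c\in I$ at the root. If $\theta$ is a block and $I$ is upward closed, the construction gives an NPT.

Suppose that the discounts are geometric and $\theta$ has fixed depth $j$. Then the size and construction time are $E_{j+1}$, and the NPT has $E_j$ priorities. If all agents are bound at every $\mathsf E$ and $j\ge1$, these bounds improve to $E_j$ and $E_{j-1}$.

*Proof.* **Operators along a branch.** For each path operator we construct a Büchi word automaton. It reads the marks, the rounded values of the arguments, and proposed values $y_i\in C_\theta$. It accepts if and only if all proposed values are correct. Write $\rho=\rho_\theta$.

For connectives and $\mathsf X$, the check is local.

For $\mathsf U$, rounding commutes with maxima and minima. We may therefore replace the argument values by their images $a_i,b_i$ under $\rho$. The automaton checks that

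$$y_i=\max(b_i,\min(a_i,y_{i+1}))\ \text{ for all }i,\qquad y_i=b_i\ \text{ infinitely often}.\tag{5}$$

The correct sequence satisfies the equation. Suppose that it had $y_i>b_i$ for all large $i$. Then it would be eventually nondecreasing, hence eventually constant. This contradicts $y_i\le\max_{l\ge i}b_l$.

Conversely, take any sequence satisfying (5). Unrolling the equation from $i$ to a position $l$ with $y_l=b_l$ shows that $y_i$ is the until value with witnesses restricted to $[i,l]$. Since $l$ can be arbitrarily large, $y_i$ is correct.

For a general $\mathsf U_d$, comparison with a positive grid point depends only on the current position and the next $J$ positions. Positivity says that some $j$ in the horizon has $b_{i+j}>0$ and $a_i,\dots,a_{i+j-1}>0$. Both conditions are effectively expressible in LTL over the finite alphabet. Together they determine the rounded value, so the required automaton can be constructed.

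For $d(j)=\lambda^j$ there is a smaller automaton. Since $S_\theta$ is closed under division by $\lambda$ within $[0,1]$, (2) gives $\rho(\lambda\rho(x))=\rho(\lambda x)$. Let $c_i$ be the mark bit at position $i$. For $h=0,1$, let $y_i^h$ be the rounded value when a witness may cross at most $h$ marks, and put $y_i^{-1}=0$. Then $y_i=y_i^1$ and

$$y_i^h=\rho\Big(\max\big(b_i,\min(a_i,\lambda\,y_{i+1}^{\,h-c_{i+1}})\big)\Big).\tag{6}$$

These equations have a unique solution, because marks occur infinitely often. The automaton guesses $y^0$ and checks (6).

With geometric discounts, the product of all these word automata has size $E_1$.

**State formulas.** We use induction. By Boolean closure, it suffices to treat either all singletons $I$ or all upward closed $I$.

- Atoms and variables are read from the label. Bindings only require applying the rounding map to the value of the argument.
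- For a connective, guess the values of the arguments and run their automata.
- For $\mathsf E\psi$ and upward closed $I$, guess an outcome step by step, using the strategy labels. Along it, guess the values of the subformulas of $\psi$, down to its maximal state subformulas. Verify the latter by launching their APTs, and verify the others with the word automata above. Require that the initial value of $\psi$ rounds into $I$.
- For $\theta=\exists\bar z\,\eta$ and upward closed $I$, take the APT for $\rho_\theta(\eta^c)\in I$. Convert it to an NPT and project away $\bar z$.

The last two constructions are correct because rounded suprema are attained.

With geometric discounts, the alphabet has size $E_1$, and there are at most $n$ directions. Each step other than a block multiplies the size by at most $E_1$, and there are at most $n$ such steps. Each block costs one exponential. This gives the first pair of bounds.

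**All agents bound.** It suffices to give an NPT of size $E_1$ with two priorities for each block-free formula. The innermost blocks then need only projection, which saves one exponential.

For each occurrence of $\mathsf E$, the label of a node $h$ determines a unique next node $\mathrm{next}(h)$. Thus there is one outcome from $h$, and it is also the outcome from $\mathrm{next}(h)$. Each path subformula belonging to this occurrence therefore has a single value at each node.

The NPT guesses all subformula values at every node, together with the auxiliary values in (6). It checks the local equations between $h$ and $\mathrm{next}(h)$. For each $\mathsf U$, it requires that on every branch, infinitely often, either $y=b$ or the branch moves to a child other than $\mathrm{next}(h)$.

This is equivalent to the recurrence condition of (5) on all outcomes. There are at most $n$ such Büchi conditions, and a counter combines them into one. ∎

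## 6. Pumping markings

Corollary 4 does not tell us $m_0$. The next lemma makes it unnecessary to know it.

Consider an NPT that reads marked unfoldings of the game. By taking a product, assume that its state at a node determines the vertex and the mark bit there, and that its transitions enforce the successor structure of the game. Let $Q$ be its set of states and $P$ its set of priorities. Put $M=|Q||P|+1$.

**Lemma 6.** If the NPT accepts some $(M,\infty)$-marking of the unfolding from $v$, then for every $m$ it accepts an $(m,N)$-marking of that unfolding with $N$ finite.

*Proof.* A *piece* is a finite partial run with more than one node, whose marked nodes are exactly its root and its leaves. The *exit* of a leaf is the pair consisting of its state and the largest priority on the path from the root to it. The *type* of a piece is its root state together with its set of exits.

Cut an accepting run on the given marking at the marks. By König's lemma the parts are finite, so they are pieces. All their leaves have depth at least $M$.

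Fix a type $(q,O)$ that occurs. Let $Z_j$ consist of the pairs $(q',p)\in Q\times P$ for which there is a finite partial run from $q'$, possibly a single node, such that:

- its marked nodes are exactly its leaves;
- all leaves have depth at least $j$;
- for each leaf, its state paired with the maximum of $p$ and the priorities on the path to it belongs to $O$.

Clearly $Z_0\supseteq Z_1\supseteq\cdots$. Moreover, $(q',p)\in Z_{j+1}$ if and only if $q'$ is unmarked and has a transition whose successor states $q''$ all satisfy

$$\big(q'',\max(p,\mathrm{priority}(q'))\big)\in Z_j.$$

Thus $Z_{j+1}$ is a fixed function of $Z_j$, and the chain is constant from $j=M-1$ onwards.

Take a piece of type $(q,O)$ in the run. The states at the children of its root, each paired with $\mathrm{priority}(q)$, lie in $Z_{M-1}$. Hence they lie in $Z_m$. So there is a piece with root state $q$, all exits in $O$, and all leaves at depth at least $m$. Fix one such *replacement* for each occurring type.

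Build a new run, starting with the replacement of the original root piece. At each leaf of the replacement of an original piece $B$, choose a leaf of $B$ with the same exit. Attach the replacement of the original piece rooted at that leaf, and continue in this way.

Every branch of the new run has the same sequence of largest priorities per piece as some branch of the original run. So the new run is accepting. States determine vertices, so its input is again a marked unfolding from $v$. All gaps between marks are at least $m$. They are bounded because only finitely many replacements are used. ∎

## 7. Proof of Theorem 1

### Sentences that are blocks

Let $\theta$ be such a sentence, and let $I\subseteq C_\theta$ be upward closed. Take the NPT of Lemma 5. Variable labels are irrelevant, so we regard it as reading only marked unfoldings. With $M$ as in Section 6, we claim that

$$\rho_\theta([\![\theta]\!])\in I\iff\text{the NPT accepts some }(M,\infty)\text{-marking}.\tag{7}$$

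If the left side holds, mark the levels divisible by $\max(M,m_0)$. This marking is accepted by Corollary 4. If the right side holds, Lemma 6 gives an accepted $(m_0,N)$-marking with $N$ finite. Corollary 4 then gives the left side.

The right side of (7) is an emptiness test. Require a marked root, and add a counter up to $M$ to enforce the minimum gap. Also record the largest priority $p$ seen since the last mark. Output priority $p+2$ at marked nodes and priority 1 elsewhere. This enforces both the old acceptance condition and infinitely many marks on each branch. The number of states grows polynomially.

Testing every upward closed $I$ determines $\rho_\theta([\![\theta]\!])$.

### General sentences

Construct the grids of $\varphi$. No binding lies outside all blocks. So each outermost block $\theta$ is a sentence, and its value at a history depends only on the last vertex. Using (7), compute $\rho_\theta([\![\theta]\!])$ from every vertex.

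Now treat these blocks as leaves, with the computed numbers as their rounded values. Lemma 3 holds for such a leaf by (R1) and (2), since it has at most $|V|$ true values. In Lemma 5 it is handled like an atom.

Prefix the remaining formula with a vacuous Boolean quantifier, keeping the grid of $\varphi$. The result is a block of depth 1, so (7) determines $\rho_\varphi([\![\varphi]\!])$. If $\varphi$ is discrete, this is its exact value. Otherwise $t\in S_\varphi$, and (2) determines the sign of $[\![\varphi]\!]-t$.

### Parts (b) and (c)

The procedure performs $E_1$ emptiness tests. Each automaton has size $E_{k+1}$ and $E_k$ priorities, so the total time is $E_{k+1}$. Under the hypothesis of (c), these bounds are $E_k$ and $E_{k-1}$, so the total time is $E_k$.

For the lower bound in (b), we use the following result of [7]. Under the tree semantics, model checking CTL* formulas preceded by $k$ alternating blocks of Boolean propositional quantifiers is (k+1)-EXPTIME-hard. Such formulas are discrete and have depth $k$. A Kripke structure is a game with one unbound agent.

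### Part (a)

The correctness and termination of the comparison procedure did not use the rationality of $t$.

The procedure uses $t$ only to construct the grids and the finite tables that define the automata. Every number in these constructions has the form $\alpha t+\beta$ with $\alpha,\beta\in\mathbb Q$. Indeed, the operations used are rational affine combinations, minima, maxima and comparisons. Connectives other than PL functions are applied only to elements of the sets $W$, which do not depend on $t$.

Thus the procedure works for every real $t\in[0,1]$, given an oracle for the signs of the numbers $\alpha t+\beta$.

Suppose that $t^*=[\![\varphi]\!]$ is irrational. On input $t^*$, the procedure makes finitely many sign queries and answers "equal". In each query, either $\alpha=0$ or $\alpha t^*+\beta\ne0$. So all queries have the same answers for every $t$ sufficiently close to $t^*$. The procedure then answers "equal" for all these $t$, which contradicts its correctness.

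Hence $[\![\varphi]\!]$ is rational. To compute it, enumerate the rationals in $[0,1]$ until the procedure answers "equal". ∎

**Corollary 7.** For the full discounted HyperLTL of [5], with rational weights and computable rational discounts, the value of a sentence on a finite Kripke structure is rational and computable.

*Proof.* Use the game with one vertex, whose tree is a single branch. Replace each trace variable $\tau$ by Boolean variables $z_{\tau,s}$, one for each state $s$ of the structure. An LTL formula $\mathrm{path}_\tau$ says that these variables encode a path of the structure.

Translate $\exists\tau\,\eta$ as $\exists\bar z_\tau(\mathsf E\,\mathrm{path}_\tau\wedge\eta)$, and translate universal quantifiers dually. Translate the atom $p_\tau$ as $\max_s\min(z_{\tau,s},w_{s,p})$, where $w_{s,p}$ is the weight of $p$ at $s$. Prefix the quantifier-free part with $\mathsf E$. The result is admissible and has the same value. ∎

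## 8. Proof of Theorem 2

If $f$ is separable, expanding each occurrence of $f$ gives an admissible formula, and Theorem 1(a) applies. So suppose that $f$ is not separable.

### Case 1: $f$ is continuous

Suppose that on each full-dimensional cell, $f$ depends on at most one variable. Take its max–min representation [9] and truncate each affine term to $[0,1]$. This shows that $f$ is separable, a contradiction.

So near some rational interior point $z$, the function $f$ is affine with two nonzero coefficients, say $\alpha_1$ and $\alpha_2$. For a small rational $\kappa>0$ and all $x,y\in[0,1]$,

$$f(z_1+\kappa x/\alpha_1,\ z_2+\kappa y/\alpha_2,\ z_3,\dots,z_m)=f(z)+\kappa(x+y).$$

Using unary PL functions, we can therefore express $(x+y)/2$. Applying $u\mapsto1-|2u-1|$ to the average of $x$ and $1-y$ gives

$$\mathrm{eq}(x,y)=1-|x-y|.$$

We reduce from non-termination of deterministic two-counter machines started with zero counters. Counter machines are also used for the validity problem in [2].

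Let $Q$ be the set of control states, with initial state $q_0$. Code a configuration $(q,n_1,n_2)$ by the point $(q,2^{-n_1},2^{-n_2})$ of $K=Q\times[0,1]^2$.

Define a continuous function $\mathrm{Step}:K^2\to[0,1]$ as a maximum over the machine's transitions. For each transition, take the minimum of the tests on the two control states and of one term per counter. If the counter has old code $x$ and new code $x'$, the term is:

| Operation | Term |
|---|---|
| unchanged | $\mathrm{eq}(x',x)$ |
| increment | $\mathrm{eq}(x',x/2)$ |
| decrement | $\mathrm{eq}(x,x'/2)$ |
| successful zero test | $\min(x,x')$ |

If $\xi$ codes a configuration, then $\mathrm{Step}(\xi,\xi')=1$ exactly when $\xi'$ codes its successor.

On sequences in $K^\omega$ that start with $(q_0,1,1)$, put

$$\Phi(\xi_0\xi_1\cdots)=\inf_i\mathrm{Step}(\xi_i,\xi_{i+1}).$$

This function is upper semicontinuous on a compact space, so it attains its supremum. Hence $\sup\Phi=1$ if and only if the machine runs forever.

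Take the complete Kripke structure on $Q\times2^{\{\#,p_1,p_2\}}$, with initial vertex $(q_0,\{\#,p_1,p_2\})$.

*Fragment (R).* Let the real variables $r_1,r_2$ hold the counter codes, and read primed quantities with $\mathsf X$. The sentence

$$\exists r_1r_2\ \mathsf E(r_1\wedge r_2\wedge\mathsf G\,\mathrm{Step})$$

has value $\sup\Phi$.

*Fragment (D).* Read configurations at the positions labelled $\#$. Use $\mathsf F_{1/2}\,p_l$ as the code of counter $l$. Read the primed version of a quantity $\eta$ as $\mathsf X(\neg\#\ \mathsf U\ (\#\wedge\eta))$. Consider

$$\mathsf E\big(\mathsf{GF}\#\wedge\mathsf G(\neg\#\vee\mathrm{Step})\big).$$

Each path contributes either 0 or a value of $\Phi$, so this sentence has value at most $\sup\Phi$. An infinite computation gives a path of value 1: space the $\#$ positions far enough apart, and place $p_l$ at distance $n_l$ from the start of each configuration.

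In both fragments, the value is 1 exactly when the machine runs forever.

### Case 2: $f$ is discontinuous

We first express the function $\mathrm{sgn}$, which is 0 at 0 and 1 on $(0,1]$.

Since $f$ is discontinuous, there are cells $A,B$ whose affine functions $f_A,f_B$ differ at some point $x\in A\cap\overline B$. This condition is given by rational linear constraints, so we can take $x$ rational. Choose a rational $y\in B$.

For $0<u\le1$, the point $x+u(y-x)$ lies in $B$. Hence $h(u)=f(x+u(y-x))$ satisfies

$$\lim_{u\downarrow0}h(u)=f_B(x)\ne f_A(x)=h(0).$$

For a small rational $\kappa>0$, the values $h(\kappa u)$ with $0<u\le1$ lie in a closed rational interval that avoids $h(0)$. Compose $h(\kappa u)$ with a unary PL function that sends this interval to 1 and $h(0)$ to 0. This gives $\mathrm{sgn}$.

We now use the following theorem of [12]. Monadic second-order logic (MSO) over $(\mathbb N,<)$ becomes undecidable when extended with the predicate $U_1(Y)$, which says that the distances between consecutive elements of $Y$ are unbounded.

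Take a game with one agent $a$ and two vertices $v,w$, each labelled by its own name. The initial vertex is $v$. At $v$, action 0 stays and action 1 moves to the sink $w$. Identify $i\in\mathbb N$ with the history $v^{i+1}$. With $a$ unbound, the formula

$$\langle\psi\rangle=\mathsf E(\mathsf Gv\wedge\psi)$$

evaluates $\psi$ along $v^\omega$.

Represent each set variable $Y$ by a variable $y$ and a 0/1-valued membership formula $\hat Y$.

- In (D), $y$ is a strategy variable and $\hat Y=(a,y)\mathsf{EX}w$.
- In (R), $y$ is a real variable and $\hat Y=\mathrm{sgn}(y)$.

In both cases every subset of $\mathbb N$ is represented.

MSO can be presented with set variables only, with atoms for inclusion and for successor on singletons. These atoms are LTL-definable, so they translate using $\langle\cdot\rangle$. Boolean operations and set quantifiers translate directly, since all values are 0 or 1. It remains to express $U_1$.

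*Fragment (D).* The predicate $U_1(Y)$ is expressed by

$$\langle\mathsf{GF}\hat Y\rangle\wedge\neg\,\mathrm{sgn}\langle\mathsf G\,\mathsf F_{1/2}\hat Y\rangle.$$

*Fragment (R).* A *gap* of $Y$ is an interval $[i,i')$ between consecutive elements of $Y$. Given $r:\mathbb N\to[0,1]$, call a set $Z$ *positive* if $\inf_Zr>0$, where $\inf_\emptyset r=1$. This is expressed by $\mathrm{sgn}\langle\mathsf G(\neg\hat Z\vee r)\rangle$. We claim that $U_1(Y)$ is equivalent to the following statement.

> There are an infinite family $\Gamma$ of gaps of $Y$ and a function $r$ such that, for every positive set $Z$, some positive set $Z'$ disjoint from $Z$ meets all but finitely many gaps in $\Gamma$.

Suppose that $U_1(Y)$ holds. Choose $\Gamma$ with lengths tending to infinity. Let $r$ be $1/j$ at the $j$-th position of each gap in $\Gamma$, and 0 elsewhere. Given a positive $Z$, choose $j$ with $1/j<\inf_Zr$ and take $Z'=\{i:r(i)=1/j\}$.

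Conversely, suppose that the statement holds. Finite unions of positive sets are positive. Applying the statement repeatedly therefore gives any finite number of pairwise disjoint sets, each meeting all but finitely many gaps in $\Gamma$. So the gap lengths are unbounded, which proves the claim.

Code $\Gamma$ by its set of left endpoints. The statement then uses only MSO, one real quantifier and the positivity predicate. So it is expressible in (R), and both fragments are undecidable. ∎
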